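\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE A short proof that the Bilu--Linial signing conjecture fails in every degree $d\ge3$\par}
\vspace{0.75em}\rule{0.96\linewidth}{0.6pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Beiruty, extending a cubic example of Xu, showed that for each $d\ge3$ some
finite $d$-regular graph has no signing of norm at most $2\sqrt{d-1}$. We give
a short proof. Passing to a part of the bipartite double cover removes the
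signs altogether. It then suffices to count the vertices and edges of one
finite unsigned graph level by level, and the count comes down to the
inequality
\[
1+\tfrac12+\tfrac14<2.
\]
We also derive Beiruty's companion upper bound $(1+\sqrt2)\sqrt{d-1}$ by a
short induction.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

All graphs are finite and simple, $d\ge3$ is an integer, and $q=d-1$. A
\emph{signing} of a graph $G$ is a map $s:E(G)\to\{-1,+1\}$. The symmetric
matrix $A_s=A_s(G)$ has entry $s(uv)$ at each edge $uv$ and zeros elsewhere,
and $A(G)$ is the ordinary adjacency matrix. We write $\|\cdot\|$ for the
operator norm. It cannot increase on passing to a principal submatrix, that is,
to an induced subgraph.

The eigenvalues of $A_s$ are the new eigenvalues of the $2$-lift encoded by
$s$. With the aim of building Ramanujan graphs by repeated lifts, Bilu and
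Linial~\cite{BL} made the following conjecture.
\begin{center}
\fbox{Every $d$-regular graph has a signing $s$ with $\|A_s\|\le2\sqrt{d-1}$.}
\end{center}

\paragraph{Timeline of earlier work.}
\begin{itemize}
\item \textbf{2003 --- Bilu and Linial.} The norm can be made
$O(\sqrt{d\log^3d})$~\cite{BL}.
\item \textbf{2013 --- Marcus, Spielman, and Srivastava.} The conjecture is
true for bipartite graphs~\cite{MSS}.
\item \textbf{2017 --- Ravichandran and Srivastava.} It is true up to a factor
$\sqrt2$~\cite{RS}.
\item \textbf{September 2026 --- Lin and Zhou.} It is true with
$(3+\sqrt5)/2$ in place of $2$~\cite{LZ}.
\item \textbf{September 2026 --- Xu.} It is false for $d=3$~\cite{Xu}.
\item \textbf{November 2026 --- Beiruty.} It is false for every $d\ge3$, but
true with $1+\sqrt2$ in place of $2$~\cite{B1}.
\item \textbf{December 2026 --- Beiruty.} A finer analysis gives the
coefficient $\sqrt5$, together with a deterministic algorithm~\cite{B2}.
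\end{itemize}

Our purpose is to give a simpler proof of the main theorem of~\cite{B1}.

\begin{theorem}[Failure in every degree]\label{thm:main}
For each $d\ge3$ there is a finite connected simple $d$-regular graph $G$ with
$\|A_s(G)\|>2\sqrt{d-1}$ for all signings $s$.
\end{theorem}

Both earlier proofs carry the unknown signs through a calculation at the two
ends of the spectrum. Xu propagates a pair of resolvent entries by Schur
complements. Beiruty builds two sign-dependent test vectors on an infinite
graph, expands their energies in powers of $q^{-1/2}$, averages to cancel the
signs, takes a limit, and applies compactness. We remove the signs before
calculating anything: there is a single \emph{unsigned} graph $B$ such that
$\|A_s(G)\|\ge\|A(B)\|$ for every $s$. To bound $\|A(B)\|$ from below we use one
vector that depends only on the distance from a root.

Section~\ref{sec:upper}, which is independent of the rest, shortens the proof
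of the other theorem of~\cite{B1}.

\begin{theorem}[Upper bound]\label{thm:upper}
If $d\ge3$ and $G$ has maximum degree at most $d$, then some signing $s$ of $G$
has $\|A_s\|<(1+\sqrt2)\sqrt{d-1}$.
\end{theorem}

\paragraph{Credit.} The graph $H$ below is not new. Up to the heights of its
trees, it is Xu's construction~\cite{Xu} as generalized by Beiruty, in the
truncated form suggested in~\cite[Remark~3]{B1}. Removing the signs of a graph
whose cycles are all positive goes back to Harary~\cite{Harary}, and radial
test vectors are familiar from proofs of the Alon--Boppana
bound~\cite{Nilli,Friedman}. Our contribution is the reduction to $B$ and the
counting argument that it allows. The sources for Theorem~\ref{thm:upper} are
given in Section~\ref{sec:upper}.

\section{The counterexample}

A triangle may have either sign, but a walk that goes around it twice is always
positive. In the bipartite double cover this walk becomes a hexagon. We keep a
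part of the cover in which these hexagons are the only cycles.

\subsection{The graphs \texorpdfstring{$H$ and $B$}{H and B}}

Fix an integer $M\ge8q^4$.

\begin{definition}[The graph $H$]\leavevmode
\begin{enumerate}
\item Take the complete $q$-ary tree of height $M$. Call its leaves $o_k$,
$1\le k\le q^M$, and let $U$ be the set of its other vertices.
\item For each $k$, add a new triangle $t_kl_kr_k$ and the edge $o_kt_k$.
\item Raise the degrees of all $o_k,t_k,l_k,r_k$ to $d$ by attaching
\emph{branches}. A branch is a new complete $q$-ary tree of height $2M$,
attached by one edge at its root.
\end{enumerate}
\end{definition}

The root of the first tree has degree $q$, the leaves of the branches have
degree $1$, and all other vertices of $H$ have degree $d$.

The \emph{bipartite double cover} $\widetilde H$ has vertex set
$V(H)\times\{0,1\}$, with $(u,i)$ adjacent to $(v,1-i)$ whenever $uv\in E(H)$.
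If $v$ is at distance $j$ from the root of $H$, write $v$ again for
$(v,\,j\bmod2)$, and write $v'$ for the other copy. The edge $l_kr_k$ then lifts
to $l_kr_k'$ and $r_kl_k'$. Every other edge $uv$ lifts to $uv$ and $u'v'$.

\begin{definition}[The graph $B$]
Let $B$ be obtained from $\widetilde H$ by deleting the vertices $u'$ with
$u\in U$ (Figure~\ref{fig:B}). The \emph{level} of a vertex is its distance in
$B$ from the root.
\end{definition}

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1.7cm,y=0.9cm,
 v/.style={circle,fill=black,inner sep=1.5pt},
 every node/.style={font=\small}]
\node at (-2.1,3) {$H$:};
\node[draw,rounded corners] (HU) at (-1.1,3) {$U$};
\node[v,label=above:$o_k$] (Ho) at (0,3) {};
\node[v,label=above:$t_k$] (Ht) at (1,3) {};
\node[v,label=right:$l_k$] (Hl) at (2,3.6) {};
\node[v,label=right:$r_k$] (Hr) at (2,2.4) {};
\draw (HU)--(Ho)--(Ht)--(Hl)--(Hr)--(Ht);
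\node at (-2.1,0.3) {$B$:};
\node[draw,rounded corners] (U) at (-1.1,0.3) {$U$};
\node[v,label=above:$o_k$] (o) at (0,0.3) {};
\node[v,label=above:$t_k$] (t) at (1,0.3) {};
\node[v,label=above:$l_k$] (l) at (2,0.9) {};
\node[v,label=below:$r_k$] (r) at (2,-0.3) {};
\node[v,label=above:$r_k'$] (rr) at (3,0.9) {};
\node[v,label=below:$l_k'$] (ll) at (3,-0.3) {};
\node[v,label=above:$t_k'$] (tt) at (4,0.3) {};
\node[v,label=above:$o_k'$] (oo) at (5,0.3) {};
\draw (U)--(o)--(t)--(l)--(rr)--(tt)--(oo) (t)--(r)--(ll)--(tt);
\node at (-1.1,-1.5) {level};
\node at (0,-1.5) {$M$};
\foreach \j in {1,...,5} \node at (\j,-1.5) {$M+\j$};
\end{tikzpicture}
\caption{One of the $q^M$ disjoint pieces hanging from $U$, in $H$ and in $B$.
Branches are not drawn.}
\label{fig:B}
\end{figure}

Since $B$ is connected and bipartite, each edge joins a \emph{parent} on some
level to a \emph{child} on the next. We need two facts, both immediate from the
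construction.
\begin{itemize}
\item[(P)] Every vertex other than the root has one parent, except that each
$t_k'$ has two.
\item[(C)] Every vertex of level at most $3M$ has $q$ children, except that
each $t_k'$ and each $o_k'$ has $q-1$.
\end{itemize}
Indeed, $t_k'$ spends one edge on its second parent, $o_k'$ has lost one
neighbor in the deletion, and the leaves of the branches lie beyond level $3M$.

\subsection{Proof that \texorpdfstring{$H$}{H} is a counterexample}

\paragraph{Proof strategy.} We prove in turn the two inequalities
\[
\|A_s(H)\|\ \ge\ \|A(B)\|\ >\ 2\sqrt q .
\]

\begin{lemma}[Removing the signs]\label{lem:signs}
Every signing $s$ of $H$ satisfies $\|A_s(H)\|\ge\|A(B)\|$.
\end{lemma}

\begin{proof}
Give each edge of $\widetilde H$ the sign of the edge of $H$ that it covers.
Then $A_s(B)$ is a principal submatrix of
\[
A_s(\widetilde H)=\begin{pmatrix}0&A_s(H)\\A_s(H)&0\end{pmatrix},
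\]
so $\|A_s(B)\|\le\|A_s(H)\|$.

Two shortest paths in $B$ from the root to a vertex $v$ can differ only in
which half of a hexagon they follow from $t_k$ to $t_k'$. Each half covers the
three edges of the triangle once. Hence the product $\eta(v)$ of the signs
along such a path depends only on $v$. If $u$ is a parent of $v$, then
$\eta(v)=\eta(u)s(uv)$. Thus $s(uv)=\eta(u)\eta(v)$ on every edge of $B$, so
$A_s(B)$ is conjugate to $A(B)$ by the orthogonal matrix
$\operatorname{diag}(\eta)$ and has the same norm.
\end{proof}

\begin{proposition}\label{prop:B}
$\|A(B)\|>2\sqrt q$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the sizes of the levels.} Let $n_jq^j$ be the number of
vertices on level $j$, and $e_jq^j$ the number of edges between levels $j-1$ and
$j$. There are $q^M$ vertices $t_k'$, all on level $M+4$, and $q^M$ vertices
$o_k'$, all on level $M+5$. So for $1\le j\le3M$,
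\begin{align*}
\text{by (P):}\quad e_j&=n_j,
&&\text{except that } e_{M+4}=n_{M+4}+q^{-4};\\
\text{by (C):}\quad e_j&=n_{j-1},
&&\text{except that } e_{M+5}=n_{M+4}-q^{-5}\text{ and } e_{M+6}=n_{M+5}-q^{-6}.
\end{align*}
Therefore $n_j=1$ for $j\le M+3$, and $n_j=1-\varepsilon$ for
$M+6\le j\le3M$, where
\[
\varepsilon=q^{-4}+q^{-5}+q^{-6}\le\bigl(1+\tfrac12+\tfrac14\bigr)q^{-4}
=\tfrac74q^{-4}.
\]

\textbf{Step 2: the test vector.} Let $c_j$ rise in unit steps from $c_0=0$ to
$c_M=M$, stay equal to $M$ through $j=M+5$, fall in unit steps to
$c_{2M+5}=0$, and vanish afterwards. Note that $2M+5\le3M$. Put
$f(v)=c_jq^{-j/2}$ for $v$ on level $j$. Then
\begin{align}
\frac{\langle f,A(B)f\rangle}{2\sqrt q}-\|f\|^2
&=\sum_{j\ge1}\bigl(e_jc_{j-1}c_j-n_jc_j^2\bigr)\notag\\
&=q^{-4}M^2+\sum_{j\ge1}n_jc_j(c_{j-1}-c_j)\notag\\
&=q^{-4}M^2-\frac{M(M+1)}2+(1-\varepsilon)\frac{M(M-1)}2\notag\\
&>\Bigl(q^{-4}-\frac\varepsilon2\Bigr)M^2-M
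\ \ge\ \frac{M^2}{8q^4}-M.\label{eq:gain}
\end{align}
The last expression is nonnegative, so
$\langle f,A(B)f\rangle>2\sqrt q\,\|f\|^2$.
\end{proof}

\subsection{From \texorpdfstring{$H$}{H} to a regular graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each vertex $v$ of $H$ exactly $d-\deg v$ half-edges, and let $D$ be their
total number. Take $D+1$ copies of $H$ and join every two copies by one edge,
using each half-edge once. The resulting graph $G$ is finite, connected, simple
and $d$-regular, and each copy of $H$ is induced. By Lemma~\ref{lem:signs} and
Proposition~\ref{prop:B}, every signing $s$ of $G$ satisfies
\[
\|A_s(G)\|\ge\|A_s(H)\|\ge\|A(B)\|>2\sqrt{d-1}.\qedhere
\]
\end{proof}

\begin{remark}[An explicit excess]
Take $M=16q^4$. The last expression in~\eqref{eq:gain} equals $M$, and
$\|f\|^2\le\sum_jc_j^2\le\frac23M^3+6M^2\le M^3$. Hence, for all $d\ge3$ and all
$s$,
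\[
\|A_s(G)\|>2\sqrt q\,(1+M^{-2})=2\sqrt{d-1}+\frac1{128\,(d-1)^{15/2}}.
\]
A bound of this order is stated without proof, for large $d$,
in~\cite[Remark~2]{B1}.
\end{remark}

\begin{remark}[Large girth]
The triangles can be replaced by cycles of any odd length $\ell\ge3$. Each
lifts to a $2\ell$-cycle whose two halves from $t_k$ to $t_k'$ have the same
sign, so Lemma~\ref{lem:signs} is unchanged. Now $t_k'$ lies on level
$M+\ell+1$. Proposition~\ref{prop:B} follows as before, with $q^{-\ell-1}$ in
place of $q^{-4}$, if we take $M\ge8q^{\ell+1}$ and keep $c_j=M$ through level
$M+\ell+2$. Finite $D$-regular graphs of girth at least $\ell$ exist for all
$D,\ell\ge3$~\cite{Sachs}. Joining copies of $H$ along such a graph, instead of
along $K_{D+1}$, gives a $d$-regular counterexample of girth $\ell$.
\end{remark}

\begin{remark}[Relation to the earlier test vectors]
At $v=o_k,t_k,l_k,r_k$, the values prescribed for the two vectors
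of~\cite{B1} are, up to a common factor, $f(v)\pm f(v')$. The double cover thus
explains those values. It also explains the constant $q^{-4}-q^{-5}-q^{-6}$
found there, which is $2q^{-4}-\varepsilon$.
\end{remark}

\section{Signings of small norm}\label{sec:upper}

We use the determinant weight that Beiruty~\cite{B1} took from Jadbabaie,
Saberi, and Sra~\cite{JSS}, and we reprove Beiruty's estimate for adding one
vertex. The change is that we average the weight over all signings, where
\cite{B1} maximizes a score over partial signings with connected complement.
What remains is the induction by which Heilmann and Lieb~\cite{HL} bounded the
roots of the matching polynomial. A related recurrence occurs in the
running-time analysis of~\cite{JSS}.

\paragraph{Linear algebra facts.} Let $Q$ be positive definite and let
$p=y^{\mathsf T}Q^{-1}y\ge0$. By the Schur complement formula,
$\left(\begin{smallmatrix}Q&y\\y^{\mathsf T}&1\end{smallmatrix}\right)$ has
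determinant $(1-p)\det Q$ and is positive definite if and only if $p<1$. By
Cramer's rule, $(Q^{-1})_{xx}\det Q$ is the principal minor of $Q$ that omits
$x$.

\medskip
Put $t=1+\sqrt2$ and $r=t\sqrt q$, and sign the edges of $G=(V,E)$
independently and uniformly at random. For $K\subseteq V$ let
$Q_K^\pm=I\pm A_s(G[K])/r$. Set $w_K=\det Q_K^+\det Q_K^-$ if both matrices are
positive definite, and $w_K=0$ otherwise, with $w_\varnothing=1$. Let
$Z_K=\mathbb E\,w_K\ge0$. Since $w_V>0$ exactly when $\|A_s\|<r$, we must show
that $Z_V>0$. We abbreviate $K\cup\{u\}$ and $K\setminus\{x\}$ to $K+u$ and
$K-x$.

\begin{lemma}[Adding a vertex]\label{lem:add}
If $u\notin K$ and $N$ is the set of neighbors of $u$ in $K$, then
\[
Z_{K+u}\ge Z_K-\frac1{r^2}\sum_{x\in N}(Z_K+Z_{K-x}).
\]
\end{lemma}

\begin{proof}
Fix the signs inside $K$. It suffices to show that the average of $w_{K+u}$
over the remaining signs is at least $w_K-r^{-2}\sum_{x\in N}(w_K+w_{K-x})$.
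This is clear if $w_K=0$, so suppose that $w_K>0$.

Let $y\in\mathbb R^K$ have entries $s(ux)/r$ for $x\in N$ and zeros elsewhere,
and put $p_\pm=y^{\mathsf T}(Q_K^\pm)^{-1}y\ge0$. Then
\begin{equation}\label{eq:add}
w_{K+u}\ge w_K(1-p_+-p_-).
\end{equation}
Indeed, if both $p_\pm<1$ the left side equals $w_K(1-p_+)(1-p_-)$, and
otherwise the right side is at most $0$.

Let $a_x^\pm=((Q_K^\pm)^{-1})_{xx}=\det Q_{K-x}^\pm/\det Q_K^\pm$. The Schur
complement formula gives $a_x^\pm\ge1$, so
$a_x^++a_x^-\le1+a_x^+a_x^-=1+w_{K-x}/w_K$. Averaging over the signs at $u$
removes the off-diagonal terms of $p_\pm$, and therefore
\[
\mathbb E(p_++p_-)=\frac1{r^2}\sum_{x\in N}(a_x^++a_x^-)
\le\frac1{r^2}\sum_{x\in N}\Bigl(1+\frac{w_{K-x}}{w_K}\Bigr).
\]
Now average~\eqref{eq:add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
With $K,u,N$ as in Lemma~\ref{lem:add}, we show by induction on $|K|$ that
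\begin{equation}\label{eq:ind}
Z_{K+u}\ge\Bigl(1-\frac{|N|}q\Bigl(1-\frac1t\Bigr)\Bigr)Z_K.
\end{equation}
For $K=\varnothing$ both sides equal $1$. In general, each $x\in N$ is adjacent
to $u\notin K$ and so has at most $q$ neighbors in $K-x$. The induction
hypothesis, applied to $K-x$ and $x$, gives $Z_{K-x}\le tZ_K$. Substituting this
in Lemma~\ref{lem:add} yields~\eqref{eq:ind}, because $(1+t)/t^2=1-1/t$.

Since $|N|\le d\le\frac32q$, the factor in~\eqref{eq:ind} is at least
$1-\frac32(2-\sqrt2)>0$. Starting from $Z_\varnothing=1$ and adding the vertices
one at a time, we obtain $Z_V>0$.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{B1} J.~Beiruty, \emph{Counterexamples to the Bilu--Linial signing
conjecture in every degree $d\ge3$ and an improved upper bound},
arXiv:2611.37383 (2026).

\bibitem{B2} J.~Beiruty, \emph{An improved bound for Bilu--Linial graph
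signings in deterministic polynomial time}, arXiv:2612.00571 (2026).

\bibitem{BL} Y.~Bilu and N.~Linial, \emph{Lifts, discrepancy and nearly optimal
spectral gap}, Combinatorica \textbf{26} (2006), 495--519.

\bibitem{Friedman} J.~Friedman, \emph{Some geometric aspects of graphs and
their eigenfunctions}, Duke Math. J. \textbf{69} (1993), 487--525.

\bibitem{Harary} F.~Harary, \emph{On the notion of balance of a signed graph},
Michigan Math. J. \textbf{2} (1953), 143--146.

\bibitem{HL} O.~J. Heilmann and E.~H. Lieb, \emph{Theory of monomer-dimer
systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{JSS} A.~Jadbabaie, A.~Saberi, and S.~Sra, \emph{Kadison--Singer
partitions and Bilu--Linial graph signings in polynomial time},
arXiv:2609.23855 (2026).

\bibitem{LZ} F.~Lin and H.~Zhou, \emph{Improved bounds for the Bilu--Linial
conjecture via spectral recovery from mixed determinantal polynomials},
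arXiv:2609.15715 (2026).

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava,
\emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees},
Ann. of Math. \textbf{182} (2015), 307--325.

\bibitem{Nilli} A.~Nilli, \emph{On the second eigenvalue of a graph}, Discrete
Math. \textbf{91} (1991), 207--210.

\bibitem{RS} M.~Ravichandran and N.~Srivastava, \emph{Asymptotically optimal
multi-paving}, Int. Math. Res. Not. (2021), no.~14, 10908--10940.

\bibitem{Sachs} H.~Sachs, \emph{Regular graphs with given girth and restricted
circuits}, J. London Math. Soc. \textbf{38} (1963), 423--429.

\bibitem{Xu} Z.~Xu, \emph{A $3$-regular counterexample to the Bilu--Linial
signing conjecture}, arXiv:2609.15591 (2026).

\end{thebibliography}

\end{document}
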